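\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite,geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\ch}{\mathsf q}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\title[Quintic NLS with interaction on a curve]
{Global well-posedness and scattering in the energy space for the 3D quintic NLS with interaction on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing energy-critical Schr\"odinger equation in $\R^3$ with a zero-range interaction supported on a curve. For an arbitrary smooth loop we prove Strichartz estimates without loss, and global well-posedness for all data in the energy space. For a straight line we prove global well-posedness and asymptotic completeness: every solution scatters to the sum of a free three-dimensional wave and a free one-dimensional wave guided by the line.
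\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu=Hu+|u|^4u,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
for a complex-valued function $u$ on $\R\times\R^3$. Here $H$ is the Laplacian with a zero-range interaction of parameter $\alpha\in\R$ supported on a curve $\Gamma$. The curve is either a \emph{loop}, that is, a smooth closed embedded curve, or a straight line. Since $\Gamma$ has zero capacity, $H$ is not a form perturbation of $-\Delta$. It is the self-adjoint extension of $-\Delta|_{C_c^\infty(\R^3\setminus\Gamma)}$ selected by the boundary condition
\[
u=q(s)\Big(\frac1{2\pi}\log\frac1d+\alpha\Big)+o(1)\quad\hbox{ as }\quad d\to0,
\]
where $d$ is the distance from $\Gamma$, $s$ is the arc length, and the \emph{charge} $q$ depends on $u$. Precise definitions are given in Section \ref{sec:tools}.\medskip

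In quantum mechanics $H$ describes a leaky wire: a particle is attracted to a thin filament, but may tunnel away from it, see \cite{Exner}. The operator was introduced for a line in \cite{BL} and constructed for general curves in \cite{Teta,Pos}, among others. Its spectral and stationary scattering theory is developed in \cite{EK,BFKLR}. Equation \eqref{NLS} models a self-repelling wave in a medium containing such a filament.\medskip

The energy space $\HH$ is the form domain of $H$, with norm $\|u\|_\HH=\|(H+\lambda)^{1/2}u\|_{L^2}$ for a fixed large $\lambda$. It is strictly larger than $H^1(\R^3)$, as its elements may be logarithmically singular along the whole curve. The quintic power is energy-critical. Our first result concerns loops.

\begin{theorem}\label{thm-gwp}
Let $\Gamma$ be a loop and $\alpha\in\R$. Then \eqref{NLS} is globally well posed in the energy space. Namely:\smallskip

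\noindent\textit{(i)} every $u_0\in\HH$ gives rise to a unique solution $u\in C(\R;\HH)\cap L^{16/3}_{\rm loc}(\R;L^{24}(\R^3))$;\smallskip

\noindent\textit{(ii)} the mass $\|u(t)\|_{L^2}^2$ and the energy
\[
E(u(t))=\frac12\langle Hu(t),u(t)\rangle+\frac16\|u(t)\|_{L^6}^6
\]
do not depend on time;\smallskip

\noindent\textit{(iii)} if $\frac2a+\frac3\rho=\frac12$ and $6\le\rho<\infty$, then
\[
\|u\|_{L^a(I;L^\rho(\R^3))}\le C(\rho,\|u_0\|_\HH)
\]
for every interval $I$ of length at most one;\smallskip

\noindent\textit{(iv)} for every $T<\infty$ the map $u_0\mapsto u\in C([-T,T];\HH)$ is Lipschitz on bounded sets of $\HH$.
\end{theorem}

There is no smallness or symmetry assumption on the datum, and no condition on the curvature or the knot type of the loop. The proof has three ingredients.\smallskip

\noindent\textup{(i)} We prove the Strichartz estimates
\begin{equation}\label{intro-str}
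\|e^{-itH}f\|_{L^a([0,1];L^r(\R^3))}\lesssim\|f\|_{L^2},\qquad \frac2a+\frac3r=\frac32,\quad 2\le r<6.
\end{equation}
As in Rodnianski and Schlag \cite{RS}, they are deduced from smoothing estimates. Restricting a free wave of frequency $K$ to $\Gamma$ costs a factor $(\log K)^{1/2}$, the familiar loss in codimension two \cite{BGT}. We show that the charge of a perturbed wave gains the same factor, so that the two logarithms cancel.\smallskip

\noindent\textup{(ii)} We prove a scale-sharp bound for the nonlinearity in a classical Sobolev space of exponent less than two. Here we use a device of Forcella and Georgiev \cite{FG}, who divide by the logarithmic profile and control the resulting terms through a logarithmic Hardy inequality. We apply it on the discs normal to $\Gamma$, and add an absorption argument to reach the critical scaling.\smallskip

\noindent\textup{(iii)} We show that, for a time depending only on the mass and the energy, $u$ stays close in space-time norms to a solution of the unperturbed quintic equation. That solution is controlled by the theorem of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}. This way of using \cite{CKSTT} comes from \cite{TVZ,KOPV}, where the perturbation is a subcritical power. Our perturbation decays only logarithmically at high frequency, and $u$ itself is not in $H^1$.\medskip

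Nonlinear equations with singular interactions of codimension at least two have so far been studied for point interactions. Well-posedness was proved in the operator domain in \cite{CFN}, and in the two-dimensional energy space in \cite{FGI,GR,FG}. All these problems are energy-subcritical. For a curve in $\R^3$ we know of no earlier well-posedness result, even a local one, nor of Strichartz estimates for a loop. The large data theory of the quintic equation has been extended to the exterior of a convex obstacle \cite{KVZ} and to inverse-square potentials \cite{KMVZZ}. In both cases, finite-energy functions have a square integrable gradient.\medskip

Our second result describes the long time behaviour when $\Gamma$ is a line. Write $x=(y,z)\in\R^2\times\R$ and $\Gamma=\{y=0\}$. Then $H=h-\partial_z^2$, where $h$ is the planar point interaction of \cite[Chapter I.5]{AGHH}. For every $\alpha$, the operator $h$ has exactly one eigenvalue, $e_\alpha=-4e^{-4\pi\alpha-2\gamma_E}$, where $\gamma_E$ is Euler's constant. Its normalized eigenfunction $\Phi$ is a positive multiple of the Macdonald function $K_0(|e_\alpha|^{1/2}|y|)$. Thus the line always carries guided waves.

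\begin{theorem}\label{thm-scat}
Let $\Gamma$ be a line and $\alpha\in\R$. Then the conclusions of Theorem \ref{thm-gwp} hold, and one may take $I=\R$ in \textit{(iii)} and a Lipschitz constant independent of $T$ in \textit{(iv)}. Moreover, for every $u_0\in\HH$ there are unique $b_\pm\in H^1(\R)$ and $v_\pm\in H^1(\R^3)$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\big\|u(t)-e^{-ite_\alpha}\Phi(y)\,e^{it\partial_z^2}b_\pm-e^{it\Delta}v_\pm\big\|_\HH=0.
\end{equation}
The maps $u_0\mapsto(b_\pm,v_\pm)$ are homeomorphisms of $\HH$ onto $H^1(\R)\times H^1(\R^3)$.
\end{theorem}

This problem is critical twice, since the quintic power is energy-critical for the radiation and mass-critical for the guided wave. The same happens on $\R\times\mathbb T^2$, where Hani and Pausader \cite{HP} reduced large data scattering to a conjecture on a resonant system. For singular interactions, large data scattering was proved by Banica and Visciglia \cite{BV} for the repulsive delta potential on $\R$, which has no bound state. For point interactions in dimensions two and three there are obstructions to scattering, at low powers \cite{CFN23} and from standing waves \cite{FOR}.\smallskip

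The proof of Theorem \ref{thm-scat} separates the two channels by the wave operators of $h$, whose $L^p$-boundedness is due to Cornean, Michelangeli, and Yajima \cite{CMY}. An interaction Morawetz estimate along the line then shows that the channels are weakly coupled. The radiation is controlled by \cite{CKSTT}, and the guided wave by Dodson's theorem \cite{Dodson}. Tao, Visan, and Zhang \cite{TVZ} used a Morawetz estimate in this manner to decouple two critical powers.

\section{Preliminary tools}\label{sec:tools}

In this section we define $H$, estimate the nonlinearity, and collect what we need on the unperturbed equations. Implicit constants may depend on $\Gamma$, $\alpha$, and Lebesgue exponents. We put $g(u)=|u|^4u$ and write $L^aL^r$ for $L^a(I;L^r)$. Equations are understood in the Duhamel sense.

A pair $(a,r)$ as in \eqref{intro-str} is called \emph{admissible}. A pair $(a,\rho)$ as in Theorem \ref{thm-gwp} \textit{(iii)} is called an \emph{energy pair}. We shall use the energy pairs
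\begin{equation}\label{pairs}
(\infty,6),\quad(20,\tfrac{15}2),\quad(10,10),\quad(8,12),\quad(\tfrac{16}3,24),\quad(5,30).
\end{equation}
By H\"older's inequality, each of the corresponding norms interpolates between any norm to its left and any norm to its right. We also set
\[
Y(I)=L^{48/11}L^{24}\cap L^{16/3}L^{24},\qquad N(I)=L^{12/11}W^{1,3/2}\cap L^{4/3}W^{1,3/2},
\]
normed by the sum of the two norms. If $|I|\le1$, the second norm dominates the first in both cases.

We often use the Christ--Kiselev lemma \cite{CK}: if $p<a$, an $L^p_t\to L^a_t$ bound for an integral operator between vector-valued functions persists when its kernel is restricted to $s<t$ or to $s>t$.

\subsection{The singular Laplacian}
Let $\gamma$ be an arc length parametrization of $\Gamma$, let $L\in(0,\infty]$ be the length, and put $D=-i\partial_s$. Let $\tau:H^2(\R^3)\to L^2(\Gamma)$ be the trace. For $\ima k>0$ define
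\[
R_k=(-\Delta-k^2)^{-1},\qquad G_kq=R_k(q\delta_\Gamma)=\int_\Gamma\frac{e^{ik|x-\gamma(s)|}}{4\pi|x-\gamma(s)|}\,q(s)\,ds,
\]
and, with $d=|\gamma(s+\sigma)-\gamma(s)|$,
\begin{equation}\label{def-Q}
Q_kq(s)=\alpha q(s)-\lim_{\varepsilon\to0}\Big(\int_{\varepsilon<|\sigma|<L/2}\frac{e^{ikd}}{4\pi d}\,q(s+\sigma)\,d\sigma+\frac{\log2\varepsilon}{2\pi}\,q(s)\Big).
\end{equation}
If we replace $d$ by $|\sigma|$ and integrate over all $|\sigma|>\varepsilon$, we obtain the Fourier multiplier
\[
Q^0_k=\alpha+\frac{\gamma_E-\log2}{2\pi}+\frac1{4\pi}\log(D^2-k^2).
\]
On a line $Q_k=Q_k^0$, and on a loop the difference is bounded. In both cases $Q_k$ is taken on the domain of $\log(2+|D|)$.

By \cite[Theorem 2.1 and Example 3.5]{Pos}, see also \cite{Teta,BFKLR}, the formulas
\[
\mathcal D(H)=\{u=\phi+G_kq:\ \phi\in H^2,\ Q_kq=\tau\phi\},\qquad(H-k^2)u=(-\Delta-k^2)\phi
\]
define a self-adjoint operator which is bounded below. Neither $H$ nor the charge $\ch u:=q$ depends on $k$. (The normalization of $\alpha$ varies by an additive constant among these references.) For $u\in\mathcal D(H)$ we therefore have
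\begin{equation}\label{charge-eq}
Hu=-\Delta u-(\ch u)\delta_\Gamma,\qquad Q_k\ch u=\tau R_k(H-k^2)u,
\end{equation}
and the resolvent identity gives
\begin{equation}\label{im-Q}
\ima Q_k=-\ima(k^2)\,\tau R_k(\tau R_k)^*.
\end{equation}

The next lemma is the source of the logarithmic gain.

\begin{lemma}\label{lem-Q}
Let $\Gamma$ be a loop.\smallskip

\noindent\textit{(i)} If $\ima k>0$ and $|k|$ is large, then, as operators on $L^2(\Gamma)$,
\[
\rea Q_k\ge\frac{\log|k|}{6\pi}-C,\qquad\|\ima Q_k\|\le\frac{\log|k|}{6\pi}+C.
\]
\noindent\textit{(ii)} For $\kappa\ge1$ and $1\le\rho\le\infty$, the operator $Q_{i\kappa}-Q^0_{i\kappa}$ is uniformly bounded on $L^\rho(\Gamma)$. For large $\kappa$ we have $\|Q_{i\kappa}^{-1}\|_{L^\rho\to L^\rho}\lesssim1/\log\kappa$.
\end{lemma}

\begin{proof}
For $|\sigma|\le L/2$ we have $d\gtrsim|\sigma|$ and $0\le|\sigma|-d\lesssim|\sigma|^3$. Put $\sigma_0=|k|^{-1/3}$ and $k'=k+i/\sigma_0$. Then $Q_k-Q^0_{k'}$ acts as $q\mapsto\int_\R J(s,\sigma)q(s+\sigma)\,d\sigma$, where
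\[
J(s,\sigma)=\frac{e^{ik|\sigma|-|\sigma|/\sigma_0}}{4\pi|\sigma|}-\mathbf 1_{|\sigma|<L/2}\frac{e^{ikd}}{4\pi d}.
\]
For $|\sigma|\le\sigma_0$ we have $|J|\lesssim|\sigma|+|k|\sigma^2+1/\sigma_0$, whose integral is bounded. For $|\sigma|>\sigma_0$ we have
\[
|J|\le\frac{e^{-|\sigma|/\sigma_0}}{4\pi|\sigma|}+\mathbf 1_{|\sigma|<L/2}\Big(\frac1{4\pi|\sigma|}+C\Big).
\]
By Minkowski's inequality,
\[
\|Q_k-Q^0_{k'}\|\le\frac1{2\pi}\log\frac1{\sigma_0}+C=\frac{\log|k|}{6\pi}+C.
\]
For real $\xi$, both numbers $|\xi\pm k'|$ are at least $1/\sigma_0$, and one of them is at least $|k'|\ge|k|$. Hence $|\xi^2-k'^2|\ge|k|^{4/3}$, and
\[
\rea Q^0_{k'}\ge\frac{\log|k|}{3\pi}-C,\qquad\|\ima Q^0_{k'}\|\le\frac14.
\]
This proves \textit{(i)}.

The function $e^{-\kappa t}/t$ has derivative $O(t^{-2})$, uniformly in $\kappa$. Thus the kernel of $Q_{i\kappa}-Q^0_{i\kappa}$ is $O(|\sigma|)$ for $|\sigma|<L/2$, and it is $O(e^{-|\sigma|})$ otherwise. This gives the first claim in \textit{(ii)}. Next,
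\[
\big(\log(D^2+\kappa^2)\big)^{-1}=\int_0^\infty(D^2+\kappa^2)^{-\theta}\,d\theta,
\]
and $(D^2+\kappa^2)^{-\theta}$ is the convolution with a positive kernel of mass $\kappa^{-2\theta}$. The left-hand side therefore has norm at most $1/\log\kappa^2$ on $L^\rho$, and a Neumann series concludes the proof.
\end{proof}

For a loop or a line, we now fix $\kappa_0\ge2$ and $\lambda=\kappa_0^2$ so large that $H+\lambda\ge1$ and $Q_{i\kappa_0}\sim\log(2+|D|)$ in the sense of forms. For a loop we also require that Lemma \ref{lem-Q} \textit{(ii)} apply for $\kappa\ge\kappa_0$. The energy space consists of the functions $u=\phi+G_{i\kappa_0}q$ with $\phi\in H^1(\R^3)$ and $\log^{1/2}(2+|D|)q\in L^2(\Gamma)$, and
\begin{equation}\label{form}
\|u\|_\HH^2=\|\nabla\phi\|_{L^2}^2+\lambda\|\phi\|_{L^2}^2+\langle Q_{i\kappa_0}q,q\rangle,
\end{equation}
see \cite{Teta}. On $\mathcal D(H)$, identity \eqref{form} is immediate from the definition.

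\subsection{A logarithmic Hardy inequality and the nonlinear estimate}
Let $n_1,n_2$ be a smooth orthonormal frame of the normal bundle of $\Gamma$, constant in the case of a line. Let $B=\{y\in\R^2:|y|<r_0\}$, with $r_0\le1/2$ so small that
\[
X(y,s)=\gamma(s)+y_1n_1(s)+y_2n_2(s)
\]
is a system of coordinates on a closed tube around $\Gamma$. We put
\[
\ell(y)=\log\frac1{|y|},\qquad\beta(y)=\frac{|\nabla\ell(y)|}{\ell(y)}=\frac1{|y|\ell(y)}.
\]
Leray's logarithmic Hardy inequality \cite{Leray} and a direct computation give, respectively,
\begin{equation}\label{hardy}
\|\beta\psi\|_{L^2(B)}\lesssim\|\psi\|_{H^1(B)},\qquad\|\beta\|_{L^2(B)}^2=\frac{2\pi}{\log(1/r_0)}.
\end{equation}

\begin{lemma}\label{lem-slice}
Let $u=\phi+G_{i\kappa_0}q\in\HH$, and write $u\circ X=\psi+\frac1{2\pi}q(s)\ell(y)$. Then
\[
\|\psi\|_{L^2(\Gamma;H^1(B))}+\|\partial_s(u\circ X)\|_{L^2(B\times\Gamma)}+\|\nabla u\|_{L^2(\R^3\setminus X(B\times\Gamma))}\lesssim\|u\|_\HH.
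\]
\end{lemma}

\begin{proof}
Only $G_{i\kappa_0}q$ has to be considered. Outside the tube its kernel is smooth and decays exponentially, which gives the bound for the last term.

On a line, $(G_{i\kappa_0}q)\circ X$ is equal to
\[
G^0q=\frac1{2\pi}K_0\big(|y|\sqrt{\lambda+D^2}\big)q.
\]
The Fourier transform of $K_0(\mu|y|)$ in $\R^2$ is a fixed multiple of $(|\xi|^2+\mu^2)^{-1}$. Hence, for $\mu\ge\kappa_0$,
\[
\|\mu K_0(\mu|\cdot|)\|_{L^2(\R^2)}^2=\pi,\qquad\|K_0(\mu|\cdot|)-K_0(\kappa_0|\cdot|)\|_{H^1(\R^2)}^2\lesssim\log\mu.
\]
Since $K_0(\kappa_0|\cdot|)-\ell\in H^1(B)$, the required bounds for $G^0q$ follow from Plancherel's theorem in $s$ and \eqref{form}. This argument applies to periodic $q$ as well.

On a loop it remains to estimate $(G_{i\kappa_0}q)\circ X-G^0q$. Let $\varrho=(|y|^2+\sigma^2)^{1/2}$, with $|\sigma|\le L/2$. The kernel of $G^0$ is $e^{-\kappa_0\varrho}/(4\pi\varrho)$ plus a smooth function. Moreover $|X(y,s)-\gamma(s+\sigma)|\sim\varrho$, and the smooth function $|X(y,s)-\gamma(s+\sigma)|^2-\varrho^2$ vanishes to third order at $\varrho=0$. The kernel of the difference is therefore $O(1)$, and its first derivatives are $O(1/\varrho)$. As $1/\varrho$ is square integrable in $(y,\sigma)$, the difference is a Hilbert--Schmidt operator from $L^2(\Gamma)$ to $H^1(B\times\Gamma)$.
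\end{proof}

\begin{prop}\label{prop-nonlin}
For $u\in\HH\cap L^{24}$ we have
\begin{equation}\label{nonlin}
\|g(u)\|_{W^{1,3/2}(\R^3)}\lesssim\|u\|_{L^{24}}^4\|u\|_\HH.
\end{equation}
\end{prop}

\begin{proof}
We first work on the disc $B$, with a function $f=\psi+c\ell$, where $\psi\in H^1(B)$ and $c\in\mathbb C$. Since $\nabla f\in L^p(B)$ for $p<2$ and $f\in L^p(B)$ for $p<\infty$, the number $S=\||f|^4\nabla f\|_{L^{3/2}(B)}$ is finite. Writing $c=(f-\psi)/\ell$, we find
\[
|\nabla f|\le|\nabla\psi|+\beta|\psi|+\beta|f|.
\]
By H\"older's inequality and \eqref{hardy},
\[
S\le C\|f\|_{L^{24}(B)}^4\|\psi\|_{H^1(B)}+\|\beta\|_{L^2(B)}\||f|^5\|_{L^6(B)}.
\]
The embedding $W^{1,3/2}(B)\subset L^6(B)$ gives
\[
\||f|^5\|_{L^6(B)}\le C_*\big(S+r_0^{-1}\|f\|_{L^{24}(B)}^4\|f\|_{L^2(B)}\big),
\]
where, by scaling, $C_*$ does not depend on $r_0$. We fix $r_0$ so that $C_*\|\beta\|_{L^2(B)}\le1/2$, and absorb $S$:
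\[
S\lesssim\|f\|_{L^{24}(B)}^4\big(\|\psi\|_{H^1(B)}+\|f\|_{L^2(B)}\big).
\]
We apply this to $f=u\circ X(\cdot,s)$, and use H\"older's inequality in $s$ together with Lemma \ref{lem-slice}. This bounds the $y$-derivatives of $g(u)\circ X$ by the right-hand side of \eqref{nonlin}.

The $s$-derivative, the gradient outside the tube, and $g(u)$ itself are bounded directly by H\"older's inequality and Lemma \ref{lem-slice}. Hence \eqref{nonlin} holds in $W^{1,3/2}(\R^3\setminus\Gamma)$. This space coincides with $W^{1,3/2}(\R^3)$, because almost every line parallel to a coordinate axis misses $\Gamma$.
\end{proof}

Integrating in time, we obtain on every interval
\begin{equation}\label{nonlin-N}
\|g(u)\|_N\lesssim\|u\|_Y^4\|u\|_{L^\infty\HH}.
\end{equation}
For $0<\theta\le1$ put $\tn u=\|u\|_Y+\theta\|u\|_{L^\infty\HH}$. Then $\|g(u)\|_N\lesssim\theta^{-1}\tn u^5$. Since $g$ is a homogeneous polynomial over $\R$, polarization gives
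\begin{equation}\label{nonlin-diff}
\|g(u)-g(\tilde u)\|_N\lesssim\theta^{-1}\big(\tn u+\tn{\tilde u}\big)^4\tn{u-\tilde u}.
\end{equation}

\subsection{The unperturbed equations}
We rely on two theorems. By \cite{CKSTT}, the equation $i\partial_tU+\Delta U=g(U)$ in $\R^3$ has a global solution for every datum in $\dot H^1$, and all admissible norms of $\nabla U$ on $\R$ are bounded in terms of the $\dot H^1$ norm of the datum. By \cite{Dodson}, the equation $i\partial_tU+\partial_z^2U=g(U)$ in $\R$ has a global solution for every datum in $L^2$, and its $L^6(\R\times\R)$ norm is bounded in terms of the $L^2$ norm of the datum.

We need perturbed versions of both. In the first, the error is small only in a norm without derivatives; the proof uses non-admissible Strichartz estimates, as in \cite{TV}.

\begin{lemma}\label{lem-3d}
For every $R>0$ there is $A_1(R)$, and for every $R'>0$ there is $\varepsilon_1(R,R')>0$, with the following property. If $i\partial_tv+\Delta v=F$ on $I\times\R^3$, where $I$ is a compact interval with left endpoint $t_0$, and
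\[
\|v(t_0)\|_{H^1}\le R,\qquad\|F\|_{L^{4/3}W^{1,3/2}}\le R',\qquad\|F-g(v)\|_{L^4L^{3/2}}\le\varepsilon_1,
\]
then $\|v\|_{L^{16/3}L^{24}}\le A_1(R)$.
\end{lemma}

\begin{proof}
Let $Z=L^8\dot H^{3/4,3}\subset L^8L^{12}$ and $Z'=L^{8/5}\dot H^{3/4,3/2}$. Let $U$ be the solution of the unperturbed equation with $U(t_0)=v(t_0)$. The norms of $U$ in $Z$ and in the spaces \eqref{pairs} are at most $C(R)$. By the free Strichartz estimates, those of $v$ are at most $C(R,R')$, and so is $\|v\|_{L^\infty H^1}$. Thus $e=F-g(v)$ is bounded in $L^{4/3}W^{1,3/2}$, and
\[
\|e\|_{Z'}\lesssim\|e\|_{L^{4/3}W^{1,3/2}}^{3/4}\|e\|_{L^4L^{3/2}}^{1/4}\le C(R,R')\varepsilon_1^{1/4}.
\]
Since $\|e^{it\Delta}\|_{L^{3/2}\to L^3}\lesssim|t|^{-1/2}$, the Hardy--Littlewood--Sobolev inequality shows that the free Duhamel operator maps $Z'$ to $Z$. By the fractional Leibniz rule,
\[
\|g(v)-g(U)\|_{Z'}\lesssim\big(\|U\|_Z^4+\|v-U\|_Z^4\big)\|v-U\|_Z.
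\]
Split $I$ into at most $C(R)$ intervals $[t_j,t_{j+1}]$ on which $\|U\|_Z$ is below a small absolute constant. For $t\in[t_j,t_{j+1}]$, the continuous function $m(t)=\|v-U\|_{Z([t_0,t])}$ satisfies
\[
m(t)\le C\|e\|_{Z'}+C(R)m(t_j)+\tfrac12m(t)+Cm(t)^5.
\]
If $\varepsilon_1$ is small, continuity and induction on $j$ give $\|v-U\|_Z\le C(R)\|e\|_{Z'}$. Interpolating between $L^8L^{12}$ and $L^5L^{30}$, and decreasing $\varepsilon_1$, we get $\|v-U\|_{L^{16/3}L^{24}}\le1$.
\end{proof}

\begin{lemma}\label{lem-1d}
Fix $\mu>0$. For every $R>0$ there are $A_2(R)$ and $\varepsilon_2(R)>0$ with the following property. Let $I$ be as above, and let $b\in C(I;L^2(\R))\cap L^6(I\times\R)$ satisfy
\[
i\partial_tb+\partial_z^2b=e_\alpha b+\mu g(b)+e,\qquad\|b(t_0)\|_{L^2}\le R,\qquad\|e\|_{L^{6/5}(I\times\R)}\le\varepsilon_2.
\]
Then $\|b\|_{L^{48/11}L^{24}}\le A_2(R)$.
\end{lemma}

\begin{proof}
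Replacing $b$ by $\mu^{1/4}e^{ite_\alpha}b$ removes the two constants. The one-dimensional Duhamel operator maps $L^{6/5}(I\times\R)$ to $L^6(I\times\R)$. The previous subdivision argument, with these spaces in place of $Z'$ and $Z$, gives $\|b\|_{L^6(I\times\R)}\le C(R)$. One more application of the Strichartz estimates concludes the proof, since $(\frac{48}{11},24)$ is admissible in dimension one.
\end{proof}

\section{Strichartz estimates}\label{sec:str}

We treat the two geometries separately, and summarize the outcome in Proposition \ref{prop-str}.

\subsection{Loops}
In this subsection $\Gamma$ is a loop and $I\subset[-1,1]$. The letters $K,M$ denote dyadic numbers $1,2,4,\dots$. We let $P_M$ be the usual inhomogeneous Littlewood--Paley projections, with radial symbols, and $\widetilde P_M$ their enlargements, so that $P_M\widetilde P_M=P_M$. We put
\[
\Pi_K=\mathbf 1_{[K^2,4K^2)}(H+\lambda),\qquad\omega=\omega_{M,K}=\min\Big\{\frac MK,\frac KM\Big\}.
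\]
Thus $\|f\|_\HH^2\sim\sum_KK^2\|\Pi_Kf\|_{L^2}^2$. For $a\ge2$ and $2\le\rho<\infty$, the Littlewood--Paley and Minkowski inequalities give
\begin{equation}\label{LP}
\begin{aligned}
\Big\|\sum_MP_Mf_M\Big\|_{L^aL^\rho}^2&\lesssim\sum_M\|P_Mf_M\|_{L^aL^\rho}^2,\\
\sum_MM^2\|\widetilde P_MF\|_{L^{4/3}L^{3/2}}^2&\lesssim\|F\|_{L^{4/3}W^{1,3/2}}^2.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-smooth}
For $f\in L^2(\R^3)$,
\begin{align}
\|\tau e^{it\Delta}P_Mf\|_{L^2(I\times\Gamma)}&\lesssim(\log2M)^{1/2}\|f\|_{L^2},\label{smooth0}\\
\|\ch e^{-itH}\Pi_Kf\|_{L^2(I\times\Gamma)}&\lesssim(\log2K)^{-1/2}\|f\|_{L^2}.\label{smoothH}
\end{align}
\end{lemma}

\begin{proof}
Let $k^2=n+i$, with $n\in\mathbb Z$. By \eqref{im-Q}, \eqref{charge-eq}, and Lemma \ref{lem-Q} \textit{(i)},
\[
\|\tau R_k\|^2\lesssim\log(2+|n|),\qquad\|\ch(H-k^2)^{-1}\|^2\lesssim\frac1{\log(2+|n|)}
\]
for large $|n|$. The finitely many remaining operators are bounded, so these inequalities hold for all $n$. Consequently $\tau\mathbf 1_{[n,n+1)}(-\Delta)$ and $\ch\mathbf 1_{[n,n+1)}(H)$ obey the same bounds.

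Put $f_n=\mathbf 1_{[n,n+1)}(H)\Pi_Kf$. This vanishes unless $\log(2+|n|)\sim\log2K$. We expand
\[
\ch e^{-itH}\Pi_Kf=\sum_{j\ge0}\frac{(-it)^j}{j!}\sum_ne^{-itn}\,\ch(H-n)^jf_n.
\]
Parseval's identity on $[-\pi,\pi]$ bounds the $L^2(I\times\Gamma)$ norm of each inner sum by the right-hand side of \eqref{smoothH}, uniformly in $j$. This proves \eqref{smoothH}, and the same expansion proves \eqref{smooth0}.
\end{proof}

Next we compare the two frequency decompositions. For $u\in\mathcal D(H)$ put
\[
[u]_{r,K}=\sum_{j=-1}^1K^{-2j}\|(H+\lambda)^ju\|_{L^r}.
\]

\begin{lemma}\label{lem-orth}
Let $2\le r\le\rho<\infty$ and $\sigma=\frac3r-\frac3\rho\le1$. Then
\begin{align}
\|P_Mu\|_{L^\rho}&\lesssim K^\sigma\Big(\omega^{2-\sigma}+\frac{\omega^{2/\rho}}{\log2K}\Big)[u]_{r,K}&&\hbox{if }M>K,\label{high}\\
\|P_Mu\|_{L^r}&\lesssim\omega^{2-2/r}[u]_{r,K}&&\hbox{if }M\le K.\label{low}
\end{align}
In particular, in the operator norm of $L^2$,
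\begin{equation}\label{orth}
\|P_M\Pi_K\|\lesssim\omega,\qquad\frac MK\|P_M\Pi_K\|\lesssim\omega+\frac1{\log2K}.
\end{equation}
\end{lemma}

\begin{proof}
We start with two elementary bounds, for $\kappa\ge1$:
\begin{equation}\label{trace}
\|P_M(q\delta_\Gamma)\|_{L^\rho}\lesssim M^{2-2/\rho}\|q\|_{L^\rho(\Gamma)},\qquad\|\tau R_{i\kappa}f\|_{L^\rho(\Gamma)}\lesssim\kappa^{\frac3r-\frac1\rho-2}\|f\|_{L^r}.
\end{equation}
The first follows by interpolation between $\rho=1$ and $\rho=\infty$. For the second it suffices to consider $(r,\rho)=(2,\infty)$, $(\infty,\infty)$, and $(2,2)$. The first two cases follow from H\"older's inequality. The third follows from Schur's test, since $\tau R_{i\kappa}(\tau R_{i\kappa})^*$ has kernel $e^{-\kappa d}/(8\pi\kappa)$.

Take $\kappa=\kappa_0K$. By \eqref{charge-eq}, \eqref{trace}, and Lemma \ref{lem-Q} \textit{(ii)},
\begin{equation}\label{charge-Lp}
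\|\ch u\|_{L^\rho(\Gamma)}\lesssim\frac{K^{\frac3r-\frac1\rho-2}}{\log2K}\|(H+\kappa^2)u\|_{L^r}.
\end{equation}
If $M>K$, we write $P_Mu=(-\Delta)^{-1}P_M\big(Hu+(\ch u)\delta_\Gamma\big)$. Bernstein's inequality and \eqref{trace} give
\[
\|P_Mu\|_{L^\rho}\lesssim M^{\sigma-2}\|Hu\|_{L^r}+M^{-2/\rho}\|\ch u\|_{L^\rho(\Gamma)},
\]
and \eqref{high} follows from \eqref{charge-Lp}. If $M\le K$, we put $w=(H+\lambda)^{-1}u$, so that $u=(\lambda-\Delta)w-(\ch w)\delta_\Gamma$. Then
\[
\|P_Mu\|_{L^r}\lesssim M^2\|w\|_{L^r}+M^{2-2/r}\|\ch w\|_{L^r(\Gamma)},
\]
and \eqref{low} follows from \eqref{charge-Lp}, applied to $w$ with $\rho=r$. Finally, \eqref{orth} is the case $r=\rho=2$, because $[\Pi_Kf]_{2,K}\lesssim\|f\|_{L^2}$.
\end{proof}

\begin{prop}\label{prop-loop}
The estimates \eqref{intro-str} hold. Moreover, for every energy pair $(a,\rho)$,
\begin{align}
\|P_Me^{-itH}\Pi_Kf\|_{L^aL^\rho}&\lesssim K\omega^{2/\rho}\|f\|_{L^2},\label{block1}\\
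\Big\|\Pi_K\int_Ie^{isH}P_MF(s)\,ds\Big\|_{L^2}&\lesssim\frac MK\,\omega^{1/3}\|F\|_{L^{4/3}L^{3/2}}.\label{block2}
\end{align}
\end{prop}

\begin{proof}
Let $q(t)=\ch e^{-itH}\Pi_Kf$. By \eqref{charge-eq},
\begin{equation}\label{duhamel}
P_M(e^{-itH}-e^{it\Delta})\Pi_Kf=i\int_0^te^{i(t-s)\Delta}P_M\big(q(s)\delta_\Gamma\big)\,ds.
\end{equation}
Let $(a,r)$ be admissible, so that $a>2$. We estimate the right-hand side by the free Strichartz estimates, the dual of \eqref{smooth0}, the Christ--Kiselev lemma, and \eqref{smoothH}. This gives
\[
\|P_Me^{-itH}\Pi_K\|_{L^2\to L^aL^r}\lesssim1+\Big(\frac{\log2M}{\log2K}\Big)^{1/2}\lesssim\Big(1+\log\frac1\omega\Big)^{1/2}.
\]
For the pair $(\infty,2)$ the norm is $O(\omega)$, by \eqref{orth}. Interpolating between that pair and an admissible pair with a smaller time exponent, we improve the last bound to $O(\omega^\delta)$, with $\delta=\delta(a)>0$. Now \eqref{intro-str} follows from \eqref{LP} and Schur's test.

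Applying \eqref{intro-str} to $(H+\lambda)^j\Pi_Kf$, we obtain
\[
\big\|[e^{-itH}\Pi_Kf]_{r,K}\big\|_{L^a(I)}\lesssim\|f\|_{L^2}.
\]
If $(a,\rho)$ is an energy pair and $\frac1r=\frac1\rho+\frac13$, then $(a,r)$ is admissible. Hence \eqref{block1} follows from \eqref{high} with $\sigma=1$ when $M>K$, and from Bernstein's inequality when $M\le K$. Similarly,
\[
\|P_Me^{-itH}\Pi_K\|_{L^2\to L^4L^3}\lesssim\frac MK\,\omega^{1/3},
\]
by \eqref{low} when $M\le K$, and by \eqref{intro-str} when $M>K$. The dual of this estimate is \eqref{block2}.
\end{proof}

\subsection{The line}
A Fourier transform in $z$ identifies $H$ with $h-\partial_z^2$. We use three known facts on the wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{ith}e^{it\Delta_y}$ in $L^2(\R^2)$.\smallskip

\noindent\textup{(a)} They are isometries onto $\Phi^\perp$, and they intertwine $-\Delta_y$ and $h$, see \cite{AGHH,CMY}.\smallskip

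\noindent\textup{(b)} They are bounded on $L^p(\R^2)$ for $1<p<\infty$, and hence so are their adjoints \cite{CMY}.\smallskip

\noindent\textup{(c)} By the formula of Kellendonk and Richard \cite{KR}, $W_--1=\mathcal B\,m(|D_y|)$, where $\mathcal B$ is bounded on $L^2(\R^2)$ and $m(\xi)=i\pi\big(2\pi\alpha+\gamma_E+\log\frac\xi2-\frac{i\pi}2\big)^{-1}$.\smallskip

\noindent We write $W=W_-$. Part \textit{(i)} below is closely related to the comparison of perturbed and classical Sobolev spaces in \cite{GR}.

\begin{lemma}\label{lem-W}
\textit{(i)} The operator $W^*$ is bounded on $W^{1,3/2}(\R^2)$.\smallskip

\noindent\textit{(ii)} For $1<p<r<\infty$ and $\varepsilon>0$,
\[
\|(W^*-1)f\|_{L^r(\R^2)}\le\varepsilon\|f\|_{L^r(\R^2)}+C_\varepsilon\|f\|_{L^p(\R^2)}.
\]
\end{lemma}

\begin{proof}
For $\kappa\ge\kappa_0$, the kernel of $(h+\kappa^2)^{-1}-(-\Delta_y+\kappa^2)^{-1}$ is
\[
\frac{K_0(\kappa|y|)K_0(\kappa|y'|)}{2\pi\big(2\pi\alpha+\gamma_E+\log(\kappa/2)\big)},
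\]
and the denominator is bounded below. We use the formula $A^{1/2}=\frac2\pi\int_0^\infty\big(1-t^2(A+t^2)^{-1}\big)dt$ and the monotonicity of $K_0$. For $f\in C_c^\infty(\R^2)$ we get
\[
\big|(h+\lambda)^{1/2}f-(\lambda-\Delta_y)^{1/2}f\big|(y)\lesssim\int_{\R^2}\mathcal K(y,y')\frac{|f(y')|}{|y'|}\,dy',
\]
where
\[
\mathcal K(y,y')=|y'|\int_0^\infty t^2K_0(t|y|)K_0(t|y'|)\,dt.
\]
This kernel is radial in each variable and homogeneous of degree $-2$. For $|y|=1$,
\[
\int_{\R^2}\mathcal K(y,y')|y'|^{-4/3}dy'=C\int_0^\infty t^{1/3}K_0(t)\,dt<\infty.
\]
By Schur's test for homogeneous kernels, it defines a bounded operator on $L^{3/2}(\R^2)$. Hardy's inequality in $L^{3/2}(\R^2)$ now gives $\|(h+\lambda)^{1/2}f\|_{L^{3/2}}\lesssim\|f\|_{W^{1,3/2}}$. Since $(\lambda-\Delta_y)^{1/2}W^*f=W^*(h+\lambda)^{1/2}f$, part \textit{(i)} follows from (b) and density.

Let $\chi_n$ be a smooth Fourier cut-off to $|\xi|\lesssim n$. The operators $(1-\chi_n)(W^*-1)$ are uniformly bounded on every $L^r$, $1<r<\infty$, and by (c) their norm on $L^2$ tends to zero. By interpolation, so does their norm on $L^r$. On the other hand, $\chi_n(W^*-1)$ maps $L^p$ to $L^r$, by (b) and Bernstein's inequality. This proves \textit{(ii)}.
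\end{proof}

We let $W$ act on functions of $(y,z)$ through the variable $y$. Then $W$ and $W^*$ are bounded on $L^p(\R^3)$ for $1<p<\infty$, and $W^*$ is bounded on $W^{1,3/2}(\R^3)$. We decompose
\begin{equation}\label{channels}
u=\Phi b+Wv,\qquad b=\int_{\R^2}\Phi u\,dy,\qquad v=W^*u.
\end{equation}
By (a), the map $u\mapsto(b,v)$ is an isomorphism of $\HH$ onto $H^1(\R)\times H^1(\R^3)$, with
\[
\|u\|_\HH^2=\|\partial_zb\|_{L^2}^2+(\lambda+e_\alpha)\|b\|_{L^2}^2+\|\nabla v\|_{L^2}^2+\lambda\|v\|_{L^2}^2.
\]
The equation $i\partial_tu=Hu+F$ becomes
\begin{equation}\label{system}
i\partial_tb+\partial_z^2b=e_\alpha b+\int_{\R^2}\Phi F\,dy,\qquad i\partial_tv+\Delta v=W^*F.
\end{equation}

\subsection{Estimates in the energy space}

\begin{prop}\label{prop-str}
Let $I$ be an interval, with $|I|\le1$ if $\Gamma$ is a loop. Let $t_0$ be a point or an endpoint of $I$, possibly infinite. For $f\in\HH$ and $F\in N(I)$, the function
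\begin{equation}\label{linear-sol}
u(t)=e^{-itH}f-i\int_{t_0}^te^{-i(t-s)H}F(s)\,ds
\end{equation}
belongs to $C(I;\HH)$, and $e^{itH}u(t)$ has limits in $\HH$ at the endpoints of $I$. For every energy pair,
\begin{equation}\label{str}
\|u\|_{L^\infty\HH}+\|u\|_Y+\|u\|_{L^aL^\rho}\lesssim\|f\|_\HH+\|F\|_N.
\end{equation}
In particular $\HH\subset L^6$. If $|I|\le1$ and $S_n=\mathbf 1_{(-\infty,n]}(H)$, the right-hand side of \eqref{str} also bounds $\|S_nu\|_{L^aL^\rho}$ and $\|HS_nu\|_{L^4W^{-1,3}}$, uniformly in $n$.
\end{prop}

\begin{proof}
Suppose that $\Gamma$ is a line. Recall that $\Phi\in L^p(\R^2)$ for $1\le p<\infty$. The source terms in \eqref{system} are then bounded by $C\|F\|_N$ in $L^{12/11}W^{1,3/2}(\R)$ and in $L^{4/3}W^{1,3/2}(\R^3)$, respectively. These are dual Strichartz spaces in dimensions one and three. Hence
\begin{equation}\label{str-channels}
\|b\|_{L^{a_1}W^{1,r_1}(\R)}+\|v\|_{L^aW^{1,r}(\R^3)}\lesssim\|f\|_\HH+\|F\|_N
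\end{equation}
whenever $\frac2{a_1}+\frac1{r_1}=\frac12$, $2\le r_1<\infty$, and $(a,r)$ is admissible. By Sobolev's embedding and \eqref{channels}, this controls $\|u\|_{L^aL^\rho}$ when $\rho<\infty$ and $\frac2a+\frac1\rho\le\frac12\le\frac2a+\frac3\rho$. This range contains the energy pairs and $(\frac{48}{11},24)$, so \eqref{str} holds.

When $|I|\le1$ we have, for both geometries,
\begin{equation}\label{two-sides}
\|e^{-itH}f\|_{L^aL^\rho}\lesssim\|f\|_\HH,\qquad\Big\|\int_Ie^{isH}F(s)\,ds\Big\|_\HH\lesssim\|F\|_{L^{4/3}W^{1,3/2}}.
\end{equation}
For a line this has just been proved. For a loop it follows from \eqref{block1}, \eqref{block2}, \eqref{LP}, and Schur's test. The dual of the second estimate is $\|e^{-itH}f\|_{L^4W^{-1,3}}\lesssim\|f\|_{\HH^*}$. The operators $S_n:\HH\to\HH$ and $HS_n:\HH\to\HH^*$ are uniformly bounded and commute with the group. Composing these estimates and applying the Christ--Kiselev lemma gives all the remaining bounds.

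Finally, the $\HH$ norm of $e^{itH}u(t)-e^{it'H}u(t')$ is at most $C\|F\|_{N([t',t])}$. This gives the continuity and the limits.
\end{proof}

\section{GWP theory}\label{sec:gwp}

We begin with the local theory, which is the same for loops and lines. By a solution of \eqref{NLS} we mean a function which is continuous with values in $\HH$, belongs to $Y$ on compact intervals, and satisfies Duhamel's formula.

\begin{prop}\label{prop-lwp}
For every $R\ge1$ there is $\eta=\eta(R)>0$ such that the following holds, with $I$ and $t_0$ as in Proposition \ref{prop-str}.\smallskip

\noindent\textit{(i)} If $\|f\|_\HH\le R$ and $\|e^{-itH}f\|_{Y(I)}\le\eta$, then \eqref{linear-sol} with $F=g(u)$ has a solution in $C(I;\HH)\cap L^\infty\HH\cap Y(I)$.\smallskip

\noindent\textit{(ii)} If two solutions $u,\tilde u$ of that equation, with data $f,\tilde f$, have norm at most $R$ in $L^\infty\HH$ and at most $\eta$ in $Y(I)$, then $\|u-\tilde u\|_{L^\infty\HH}\le C(R)\|f-\tilde f\|_\HH$.\smallskip

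\noindent Consequently, \eqref{NLS} has a unique maximal solution for every $u_0\in\HH$. It conserves the mass and the energy, and it extends past any finite time up to which its $Y$ norm stays finite.
\end{prop}

\begin{proof}
We use the norm $\tn\cdot$ with $\theta=\eta/R\le1$. On the ball $\tn u\le4\eta$, by \eqref{nonlin-diff} and \eqref{str}, the Duhamel term is Lipschitz with constant $CR\eta^3$. We choose $\eta$ so that this constant is at most $1/2$. Since $\tn{e^{-itH}f}\le2\eta$, part \textit{(i)} follows from the contraction principle. The same Lipschitz bound gives \textit{(ii)}.

The smallness conditions hold on short intervals, which yields local existence and uniqueness. The mass is conserved because $u$ is continuous with values in $\HH$ and $C^1$ with values in $\HH^*$.

As for the energy, let $I$ be compact with $|I|\le1$, and put $u_n=S_nu$. Then $u_n\in C^1(I;\HH)$ and $i\partial_tu_n=Hu_n+S_ng(u)$, whence
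\[
\frac d{dt}E(u_n)=\rea\langle g(u_n)-g(u),\partial_tu_n\rangle.
\]
By Proposition \ref{prop-str}, $\partial_tu_n$ is bounded in $L^4W^{-1,3}+L^2L^2$, and $u_n$ is bounded in $L^5L^{30}$. Moreover $u_n\to u$ in $C(I;\HH)$. By interpolation, $u_n\to u$ in $L^{10}L^{10}\cap Y(I)$. By \eqref{nonlin-diff} and H\"older's inequality, $g(u_n)\to g(u)$ in $L^{4/3}W^{1,3/2}\cap L^2L^2$. Integrating in time and letting $n\to\infty$, we see that $E(u)$ is constant. In particular,
\begin{equation}\label{def-R}
\|u(t)\|_\HH^2\le R^2:=1+2E(u_0)+\lambda\|u_0\|_{L^2}^2.
\end{equation}
If the $Y$ norm stays finite up to a finite time, then so does $\|g(u)\|_N$, by \eqref{nonlin-N}. Hence $u$ has a limit in $\HH$ at that time, and it can be continued.
\end{proof}

In the rest of this section $\Gamma$ is a loop. We compare the perturbed linear flow with the free one.

\begin{prop}\label{prop-compare}
There is a constant $C_0$ with the following property. For every $\varepsilon>0$ there is $T\in(0,1]$ such that to each $u_0\in\HH$ one can associate $v_0\in H^1(\R^3)$, with $\|v_0\|_{H^1}\le C_0\|u_0\|_\HH$, for which the solutions of
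\[
i\partial_tu=Hu+F,\quad u(0)=u_0,\qquad\qquad i\partial_tv=-\Delta v+F,\quad v(0)=v_0
\]
satisfy
\[
\|u-v\|_{L^{10}L^{10}}\le\varepsilon\big(\|u_0\|_\HH+\|F\|_N\big)
\]
for every $I=[0,t_1]\subset[0,T]$ and every $F\in N(I)$.
\end{prop}

\begin{proof}
\emph{Step 1: a pointwise bound.} Let $p_M(|\xi|)$ be the symbol of $P_M$. The convolution kernel of $e^{it\Delta}P_M$ is
\[
k_M(t,x)=\frac1{2\pi^2}\int_0^\infty e^{-it\xi^2}p_M(\xi)\frac{\sin(\xi|x|)}{|x|}\,\xi\,d\xi.
\]
Plancherel's theorem in $t$ gives $\int_\R|k_M(t,x)|^2dt\lesssim M^2\min\{M^2,|x|^{-2}\}$. The length of $\Gamma$ inside a ball is at most a constant times the radius. Using also $|k_M|\lesssim M^3$, we deduce that
\[
\sup_x\|k_M(t,x-\gamma(s))\|_{L^2([0,T]\times\Gamma)}\lesssim\min\{M^{3/2},T^{1/2}M^3\}.
\]
Unlike \eqref{smooth0}, this estimate loses no logarithm. Put
\[
V(t)=e^{-itH}-e^{it\Delta},\qquad\zeta_{M,K}=\frac{\min\{1,T^{1/2}M^{3/2}\}}{(\log2K)^{1/2}}.
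\]
By \eqref{duhamel}, the Cauchy--Schwarz inequality, and \eqref{smoothH}, for $0\le t\le T$ we have
\begin{equation}\label{pointwise}
\|P_MV(t)\Pi_K\|_{L^2\to L^\infty}+\|P_MV(t)P_K\|_{L^2\to L^\infty}\lesssim M^{3/2}\zeta_{M,K}.
\end{equation}
Here the second bound follows from the first, by writing $P_K=\sum_{K'}\Pi_{K'}P_K$ and using \eqref{orth}.

Let $\Lambda\ge2$ be a large parameter. For fixed $\Lambda$,
\begin{equation}\label{zeta}
\zeta:=\sup\{\zeta_{M,K}:\ \omega_{M,K}\ge1/\Lambda\}\to0\quad\hbox{ as }\quad T\to0.
\end{equation}

\emph{Step 2: the datum.} Define
\[
\mathcal A=\{(M,K):\ K\ge\Lambda,\ \omega_{M,K}\ge1/\Lambda\},\qquad v_0=\sum_{(M,K)\in\mathcal A}P_M\Pi_Ku_0.
\]
Each row and each column of $\mathcal A$ has $O(\log\Lambda)$ elements. Thus the matrix $\omega+1/\log2K$, restricted to $\mathcal A$, has row and column sums bounded independently of $\Lambda$. By \eqref{orth} and Schur's test, $\|v_0\|_{H^1}\le C_0\|u_0\|_\HH$, with $C_0$ independent of $\Lambda$. Next,
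\[
e^{-itH}u_0-e^{it\Delta}v_0=\sum_{(M,K)\in\mathcal A}P_MV(t)\Pi_Ku_0+\sum_{(M,K)\notin\mathcal A}P_Me^{-itH}\Pi_Ku_0.
\]
We estimate the norm of each block from $L^2$ to $L^{10}L^{10}$.

By \eqref{intro-str} and Bernstein's inequality, $P_MV(t)$ maps $L^2$ to $L^{15/2}L^{15/2}$ with norm $O(M^{5/6})$. Interpolating with \eqref{pointwise}, we find that the blocks in $\mathcal A$ are $O(M\zeta^{1/4})$. The blocks with $\omega<1/\Lambda$ are $O(K\omega^{1/5})$, by \eqref{block1}. The remaining blocks have $K<\Lambda$ and $M<\Lambda^2$, so they are at most $C_\Lambda T^{1/10}$, by Bernstein's inequality. By \eqref{LP} and Schur's test,
\begin{equation}\label{cmp1}
\|e^{-itH}u_0-e^{it\Delta}v_0\|_{L^{10}L^{10}}\lesssim\big(\Lambda^{-1/5}+C_\Lambda\zeta^{1/4}+C_\Lambda T^{1/10}\big)\|u_0\|_\HH.
\end{equation}

\emph{Step 3: the source.} Let $\mathcal T_{M,K}F=\int_0^tP_MV(t-s)P_KF(s)\,ds$. We claim that
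\begin{equation}\label{T-block}
\|\mathcal T_{M,K}\|_{L^{4/3}L^{3/2}\to L^{10}L^{10}}\lesssim\min\big\{K\omega_{M,K}^{1/5},\ M\zeta_{M,K}^{1/4}\big\}.
\end{equation}
For the first bound, the contribution of the free group is $O(K)$, and it vanishes unless $M\sim K$. In the contribution of $e^{-itH}$ we insert $\sum_{K'}\Pi_{K'}$. By \eqref{block1}, \eqref{block2}, and the Christ--Kiselev lemma, its norm is at most a constant times
\[
K\sum_{K'}\omega_{M,K'}^{1/5}\,\omega_{K',K}^{1/3}\lesssim K\omega_{M,K}^{1/5}.
\]
For the second bound, \eqref{pointwise} shows that $\mathcal T_{M,K}$ maps $L^1L^2$ to $L^\infty L^\infty$ with norm $O(M^{3/2}\zeta_{M,K})$. It also maps $L^{3/2}L^{18/13}$ to $L^{15/2}L^{15/2}$ with norm $O(M^{5/6})$. This follows from \eqref{intro-str}, its dual for the admissible pair $(3,\frac{18}5)$, Bernstein's inequality, and the Christ--Kiselev lemma. Complex interpolation, with weights $1/4$ and $3/4$, completes the proof of \eqref{T-block}.

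Writing $F=\sum_KP_K\widetilde P_KF$, and using \eqref{LP} and Schur's test, we obtain
\begin{equation}\label{cmp2}
\Big\|\int_0^tV(t-s)F(s)\,ds\Big\|_{L^{10}L^{10}}\lesssim\big(\Lambda^{-1/5}+C_\Lambda\zeta^{1/4}\big)\|F\|_N.
\end{equation}
In view of \eqref{zeta}, \eqref{cmp1}, and \eqref{cmp2}, it remains to choose first $\Lambda$ large and then $T$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gwp}]
Let $u$ be the maximal solution, let $R$ be as in \eqref{def-R}, and put $A=2A_1(C_0R)+2$. We show that there is $T=T(R)>0$ such that, for every compact interval $I$ in the lifespan with $|I|\le T$,
\begin{equation}\label{boot}
\|u\|_{Y(I)}\le2A\quad\Longrightarrow\quad\|u\|_{Y(I)}\le A.
\end{equation}
By translation in time we may assume that $I=[0,t_1]$. The hypothesis in \eqref{boot} and \eqref{nonlin-N} give $\|g(u)\|_N\le R':=CA^4R$.

Given $\varepsilon>0$, let $T$ and $v$ be as in Proposition \ref{prop-compare}, with $F=g(u)$. Both $u$ and $v$ are bounded by $C(R)$ in all the spaces \eqref{pairs}, and $\|u-v\|_{L^{10}L^{10}}\le C(R)\varepsilon$. By interpolation,
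\[
\|u-v\|_{L^{20}L^{15/2}}\le C(R)\varepsilon^{1/2},\qquad\|u-v\|_{L^{16/3}L^{24}}\le C(R)\varepsilon^{1/8}.
\]
The first bound implies $\|g(u)-g(v)\|_{L^4L^{3/2}}\le C(R)\varepsilon^{1/2}$. For $\varepsilon$ small in terms of $R$, Lemma \ref{lem-3d} applies to $v$, and we get $\|u\|_{L^{16/3}L^{24}}\le A_1(C_0R)+1$. This proves \eqref{boot}.

The $Y$ norm depends continuously on the endpoints of the interval. Hence $\|u\|_{Y(I)}\le A$ whenever $|I|\le T$. By Proposition \ref{prop-lwp} the solution is global, and \textit{(i)} and \textit{(ii)} hold. Part \textit{(iii)} follows from \eqref{nonlin-N} and \eqref{str}. For \textit{(iv)}, we split the time interval into pieces on which both solutions have $Y$ norm at most $\eta(R)$. The number of pieces is controlled by $R$ and the length of the interval, and we apply Proposition \ref{prop-lwp} \textit{(ii)} on each of them.
\end{proof}

\section{Scattering}\label{sec:scat}

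From now on $\Gamma$ is a line, $u$ is a maximal solution of \eqref{NLS}, and $R$ is given by \eqref{def-R}. We put
\[
\nu(t)=\|u(t)\|_{L^\infty_zL^2_y}.
\]
Since $\|\partial_zu\|_{L^2}\le\|u\|_\HH$, we have $\nu\lesssim R$. The next lemma is the one-dimensional interaction Morawetz estimate of \cite{CGT,PV}. As for partially confined equations \cite{ACD,TzV}, it does not see the transverse operator.

\begin{lemma}\label{lem-mor}
For every compact interval $I$ in the lifespan, $\int_I\nu(t)^6\,dt\lesssim R^6$.
\end{lemma}

\begin{proof}
We introduce the following functions of $(t,z)$:
\[
\varrho=\int|u|^2dy,\quad j=\ima\int\bar u\,\partial_zu\,dy,\quad\mathcal T=\int|\partial_zu|^2dy,\quad\mathcal V=\int|u|^6dy.
\]
They belong to $C(I;L^1(\R))$, and in the sense of distributions
\begin{equation}\label{laws}
\partial_t\varrho=-2\partial_zj,\qquad\partial_tj=\partial_z\Big(\frac12\partial_z^2\varrho-2\mathcal T-\frac23\mathcal V\Big).
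\end{equation}
To justify this, let $\tilde u$ be a mollification of $u$ in $z$, and let $\chi\in C_c^\infty(\R)$ be a real function of $z$. We pair the mollified equation with $\chi\tilde u$ and with $(2\chi\partial_z+\chi')\tilde u$, both of which belong to $\HH$, and we take the imaginary and the real part, respectively. The operator $h$ gives no contribution, because it is self-adjoint and commutes with all operations in $z$. The other terms are those of the one-dimensional equation. The mollification can be removed because $\partial_zu$ and $g(u)$ belong to $L^2(I\times\R^3)$.

We now convolve \eqref{laws} in $z$ with a nonnegative approximate identity, which we indicate by a subscript $\varepsilon$. By the Cauchy--Schwarz inequality, $j_\varepsilon^2\le\varrho_\varepsilon\mathcal T_\varepsilon$. Therefore
\begin{align*}
\frac d{dt}\iint_{z'<z}j_\varepsilon(z)\varrho_\varepsilon(z')\,dz'dz&=\int_\R\Big(\frac12|\partial_z\varrho_\varepsilon|^2+2\varrho_\varepsilon\mathcal T_\varepsilon-2j_\varepsilon^2+\frac23\varrho_\varepsilon\mathcal V_\varepsilon\Big)dz\\
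&\ge\frac12\|\partial_z\varrho_\varepsilon\|_{L^2}^2.
\end{align*}
The double integral is at most $R^4$ in absolute value. Integrating in time and letting $\varepsilon\to0$, we get $\|\partial_z\varrho\|_{L^2(I\times\R)}^2\lesssim R^4$. To conclude, we use $\nu^6=\|\varrho\|_{L^\infty}^3\lesssim\|\varrho\|_{L^1}\|\partial_z\varrho\|_{L^2}^2$.
\end{proof}

The smallness of the Morawetz norm now takes the place of the shortness of the time interval.

\begin{prop}\label{prop-apriori}
There are $A=A(R)$ and $\delta=\delta(R)>0$ such that $\|u\|_{Y(I)}\le A$ on every compact interval $I$ in the lifespan with $\int_I\nu^6\,dt\le\delta$.
\end{prop}

\begin{proof}
Let $A=C_1\big(A_1(R)+A_2(R)+R\big)$, where $A_2$ is given by Lemma \ref{lem-1d} with $\mu=\|\Phi\|_{L^6}^6$, and $C_1$ is a large constant depending only on $\alpha$. By continuity it is enough to prove \eqref{boot}, so we assume that $\|u\|_{Y(I)}\le2A$.

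We decompose $u=\Phi b+Wv$ as in \eqref{channels}. By \eqref{nonlin-N}, $\|g(u)\|_N\le C(R)$. Hence all the norms in \eqref{str} and \eqref{str-channels} are at most $C(R)$. We write $o(1)$ for a quantity which tends to zero with $\delta$, at a rate depending only on $R$.\smallskip

\emph{Step 1: the radiation.} By H\"older's inequality,
\[
\|u(t)\|_{L^{15/2}_zL^2_y}^{20}\le\|u(t)\|_{L^2}^{16/3}\nu(t)^{44/3}\lesssim R^{14}\nu(t)^6.
\]
Therefore
\[
\|u\|_{L^{20}_tL^{15/2}_zL^6_y}\le\|u\|_{L^{20}_tL^{15/2}_zL^2_y}^{1/11}\|u\|_{L^{20}L^{15/2}}^{10/11}=o(1).
\]
We apply Lemma \ref{lem-W} \textit{(ii)} for fixed $(t,z)$, first with $(p,r)=(6,\frac{15}2)$ and then with $(p,r)=(\frac65,\frac32)$. For every $\varepsilon>0$ we obtain
\begin{align*}
\|v-u\|_{L^{20}L^{15/2}}&\le\varepsilon\|u\|_{L^{20}L^{15/2}}+C_\varepsilon\|u\|_{L^{20}_tL^{15/2}_zL^6_y},\\
\|W^*g(u)-g(u)\|_{L^4L^{3/2}}&\le\varepsilon\|u\|_{L^{20}L^{15/2}}^5+C_\varepsilon\|u\|_{L^{20}_tL^{15/2}_zL^6_y}^5.
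\end{align*}
Both left-hand sides are therefore $o(1)$, and so is $\|W^*g(u)-g(v)\|_{L^4L^{3/2}}$. Moreover $\|v(t)\|_{H^1}\le R$, and $W^*g(u)$ is bounded by $C(R)$ in $L^{4/3}W^{1,3/2}$, by Lemma \ref{lem-W} \textit{(i)}. For small $\delta$, Lemma \ref{lem-3d} applies to the second equation in \eqref{system}, and gives
\begin{equation}\label{rad1}
\|v\|_{L^{16/3}L^{24}}\le A_1(R).
\end{equation}

\emph{Step 2: subcritical norms of the radiation.} Since $W^*$ is a contraction on $L^2(\R^2)$, the Gagliardo--Nirenberg inequality in $y$ yields
\[
\|v(t)\|_{L^4}^4\lesssim\int_\R\|v\|_{L^2_y}^2\|\nabla_yv\|_{L^2_y}^2\,dz\le R^2\nu(t)^2.
\]
Thus $\|v\|_{L^{12}L^4}=o(1)$. By \eqref{str-channels}, $v$ is bounded in $L^4W^{1,3}\subset L^4L^{12}\cap L^4L^{84}$. Hence
\begin{equation}\label{rad2}
\begin{aligned}
\|v\|_{L^6L^6}&\le\|v\|_{L^{12}L^4}^{1/2}\|v\|_{L^4L^{12}}^{1/2}=o(1),\\
\|v\|_{L^{48/11}L^{24}}&\le\|v\|_{L^{12}L^4}^{1/8}\|v\|_{L^4L^{84}}^{7/8}=o(1).
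\end{aligned}
\end{equation}

\emph{Step 3: the guided wave.} The first equation in \eqref{system} has the form required by Lemma \ref{lem-1d}, with
\[
e=\int_{\R^2}\Phi\,\big(g(\Phi b+Wv)-g(\Phi b)\big)\,dy.
\]
By H\"older's inequality, \eqref{str-channels}, and \eqref{rad2},
\[
\|e\|_{L^{6/5}(I\times\R)}\lesssim\|v\|_{L^6L^6}\big(\|b\|_{L^6(I\times\R)}+\|v\|_{L^6L^6}\big)^4=o(1).
\]
For small $\delta$ we deduce that $\|b\|_{L^{48/11}L^{24}}\le A_2(R)$. Since $\|b\|_{L^\infty L^{24}}\lesssim R$, we also have $\|b\|_{L^{16/3}L^{24}}\lesssim A_2(R)+R$. Together with \eqref{rad1} and \eqref{rad2}, this gives
\[
\|u\|_{Y(I)}\lesssim A_1(R)+A_2(R)+R,
\]
with an implicit constant which depends only on $\alpha$, and not on $C_1$. This proves \eqref{boot} if $C_1$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-scat}]
By Lemma \ref{lem-mor}, any compact interval in the lifespan splits into at most $1+CR^6/\delta$ intervals to which Proposition \ref{prop-apriori} applies. By Proposition \ref{prop-lwp} the solution is global, and
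\[
\|u\|_{Y(\R)}+\|g(u)\|_{N(\R)}\le C(R).
\]
Statements \textit{(i)}--\textit{(iv)} follow as in the proof of Theorem \ref{thm-gwp}, now uniformly on $\R$.

By Proposition \ref{prop-str}, $e^{itH}u(t)$ converges in $\HH$ to a limit $f_\pm$ as $t\to\pm\infty$. The map $u_0\mapsto f_+$ is Lipschitz on bounded sets, by \textit{(iv)}. It is also onto. Indeed, given $f_+\in\HH$, the $Y([T,\infty))$ norm of $e^{-itH}f_+$ is small for large $T$. Proposition \ref{prop-lwp} \textit{(i)} with $t_0=+\infty$ then produces a solution on $[T,\infty)$ with limit $f_+$, and this solution extends to $\R$.

The conservation laws give $R^2\le1+\|f_+\|_\HH^2+C\|f_+\|_\HH^6$. We may therefore iterate Proposition \ref{prop-lwp} \textit{(ii)} backwards from $t_0=+\infty$, over a controlled number of intervals. This shows that the map is injective, and that its inverse is Lipschitz on bounded sets. The same holds for $f_-$.

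We finally write $f_\pm=\Phi b_\pm+W_\pm v_\pm$. By (a), the map $f_\pm\mapsto(b_\pm,v_\pm)$ is an isomorphism of $\HH$ onto $H^1(\R)\times H^1(\R^3)$, and
\[
e^{-itH}f_\pm=e^{-ite_\alpha}\Phi\,e^{it\partial_z^2}b_\pm+W_\pm e^{it\Delta}v_\pm.
\]
It remains to show that $(W_\pm-1)e^{it\Delta}v\to0$ in $\HH$ as $t\to\pm\infty$, for every $v\in H^1(\R^3)$. By (a) and \eqref{form}, both $W_\pm$ and the inclusion are isometries from $H^1$, normed by $\|(\lambda-\Delta)^{1/2}\cdot\|_{L^2}$, into $\HH$. We may thus assume that $v\in H^2$. Then
\[
\|(W_\pm-1)e^{it\Delta}v\|_\HH^2=2\rea\big\langle(1-W_\pm)e^{it\Delta}(\lambda-\Delta)v,\,e^{it\Delta}v\big\rangle,
\]
which tends to zero by the definition of $W_\pm$. Hence \eqref{scat} is equivalent to $f_\pm=\Phi b_\pm+W_\pm v_\pm$. This proves both \eqref{scat} and the uniqueness of $(b_\pm,v_\pm)$.
\end{proof}

\begin{remark}
The translation invariance of the line is essential in Lemma \ref{lem-mor}. For a loop, $H$ may have negative eigenvalues \cite{BFKLR}, in which case even \eqref{intro-str} fails on unbounded time intervals. We make no claim on the long time behaviour of the solutions given by Theorem \ref{thm-gwp}.
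\end{remark}

\begin{thebibliography}{99}

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, \emph{Solvable models in quantum mechanics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{ACD} P. Antonelli, R. Carles, and J. Drumond Silva, Scattering for nonlinear Schr\"odinger equation under partial harmonic confinement, \emph{Comm. Math. Phys.} 334 (2015).

\bibitem{BV} V. Banica and N. Visciglia, Scattering for NLS with a delta potential, \emph{J. Differential Equations} 260 (2016).

\bibitem{BFKLR} J. Behrndt, R. L. Frank, C. K\"uhn, V. Lotoreichik, and J. Rohleder, Spectral theory for Schr\"odinger operators with $\delta$-interactions supported on curves in $\R^3$, \emph{Ann. Henri Poincar\'e} 18 (2017).

\bibitem{BL} A. S. Blagoveshchenskii and K. K. Lavrent'ev, A three-dimensional Laplace operator with a boundary condition on the real line, \emph{Vestnik Leningrad. Univ.} (1977).

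\bibitem{BGT} N. Burq, P. G\'erard, and N. Tzvetkov, Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds, \emph{Duke Math. J.} 138 (2007).

\bibitem{CFN} C. Cacciapuoti, D. Finco, and D. Noja, Well posedness of the nonlinear Schr\"odinger equation with isolated singularities, \emph{J. Differential Equations} 305 (2021).

\bibitem{CFN23} C. Cacciapuoti, D. Finco, and D. Noja, Failure of scattering for the NLSE with a point interaction in dimension two and three, \emph{Nonlinearity} 36 (2023).

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001).

\bibitem{CGT} J. Colliander, M. Grillakis, and N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, \emph{Comm. Pure Appl. Math.} 62 (2009).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, \emph{Ann. of Math.} 167 (2008).

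\bibitem{CMY} H. D. Cornean, A. Michelangeli, and K. Yajima, Two-dimensional Schr\"odinger operators with point interactions: threshold expansions, zero modes and $L^p$-boundedness of wave operators, \emph{Rev. Math. Phys.} 31 (2019); erratum, 32 (2020).

\bibitem{Dodson} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=1$, \emph{Amer. J. Math.} 138 (2016).

\bibitem{Exner} P. Exner, Leaky quantum graphs: a review, in \emph{Analysis on graphs and its applications}, Proc. Sympos. Pure Math. 77, AMS, 2008.

\bibitem{EK} P. Exner and S. Kondej, Curvature-induced bound states for a $\delta$ interaction supported by a curve in $\R^3$, \emph{Ann. Henri Poincar\'e} 3 (2002).

\bibitem{FG} L. Forcella and V. Georgiev, Local well-posedness and blow-up in the energy space for the 2D NLS with point interaction, arXiv:2410.16039.

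\bibitem{FGI} N. Fukaya, V. Georgiev, and M. Ikeda, On stability and instability of standing waves for 2d-nonlinear Schr\"odinger equations with point interaction, \emph{J. Differential Equations} 321 (2022).

\bibitem{FOR} N. Fukaya, Y. Osada, and M. Rastrelli, Standing waves for defocusing nonlinear Schr\"odinger equations with point interaction, arXiv:2605.06038.

\bibitem{GR} V. Georgiev and M. Rastrelli, Sobolev spaces for singular perturbation of 2D Laplace operator, \emph{Nonlinear Anal.} 251 (2025).

\bibitem{HP} Z. Hani and B. Pausader, On scattering for the quintic defocusing nonlinear Schr\"odinger equation on $\R\times\mathbb T^2$, \emph{Comm. Pure Appl. Math.} 67 (2014).

\bibitem{KR} J. Kellendonk and S. Richard, Levinson's theorem for Schr\"odinger operators with point interaction: a topological approach, \emph{J. Phys. A} 39 (2006).

\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, and J. Zheng, The energy-critical NLS with inverse-square potential, \emph{Discrete Contin. Dyn. Syst.} 37 (2017).

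\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu, and M. Visan, Global well-posedness of the Gross--Pitaevskii and cubic-quintic nonlinear Schr\"odinger equations with non-vanishing boundary conditions, \emph{Math. Res. Lett.} 19 (2012).

\bibitem{KVZ} R. Killip, M. Visan, and X. Zhang, Quintic NLS in the exterior of a strictly convex obstacle, \emph{Amer. J. Math.} 138 (2016).

\bibitem{Leray} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \emph{J. Math. Pures Appl.} 12 (1933).

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).

\bibitem{Pos} A. Posilicano, A Krein-like formula for singular perturbations of self-adjoint operators and applications, \emph{J. Funct. Anal.} 183 (2001).

\bibitem{RS} I. Rodnianski and W. Schlag, Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials, \emph{Invent. Math.} 155 (2004).

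\bibitem{TV} T. Tao and M. Visan, Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions, \emph{Electron. J. Differential Equations} (2005), no. 118.

\bibitem{TVZ} T. Tao, M. Visan, and X. Zhang, The nonlinear Schr\"odinger equation with combined power-type nonlinearities, \emph{Comm. Partial Differential Equations} 32 (2007).

\bibitem{Teta} A. Teta, Quadratic forms for singular perturbations of the Laplacian, \emph{Publ. Res. Inst. Math. Sci.} 26 (1990).

\bibitem{TzV} N. Tzvetkov and N. Visciglia, Well-posedness and scattering for nonlinear Schr\"odinger equations on $\R^d\times\mathbb T$ in the energy space, \emph{Rev. Mat. Iberoam.} 32 (2016).

\end{thebibliography}

\end{document}
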